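# The comparison theorem for Milnor-Witt motivic cohomology, by degeneration to the punctures

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that the diagonal part of Milnor-Witt motivic cohomology is Milnor-Witt K-theory. One explicit degeneration of zero-cycles on a punctured affine line gives both the Steinberg relation and the surjectivity of the comparison map. No compatibility with transfers has to be checked. The cancellation theorem is not used, and we deduce it at the end.

## Introduction

Let $k$ be a perfect field of characteristic different from $2$ and let $L/k$ be a finitely generated extension. A unit $a\in L^\times$ is a point of $\mathbb G_m$ and has a class $s(a)\in \mathrm H^{1,1}_{\mathrm{MW}}(L,\mathbb Z)$. The form $\langle t\rangle-1$ on $\mathbb G_m$ has a class $s(\eta)\in \mathrm H^{-1,-1}_{\mathrm{MW}}(L,\mathbb Z)$. The aim of this note is a simple proof of the comparison theorem in the book of Bachmann, Calmès, Déglise, Fasel and Østvær [BCDFØ, Ch. 5, "Main theorem"].

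**Theorem A.** *For every finitely generated extension $L/k$, the assignments $[a]\mapsto s(a)$ and $\eta\mapsto s(\eta)$ define an isomorphism of graded rings*
$$\Phi_L:\bigoplus_{n\in\mathbb Z}\mathrm K^{\mathrm{MW}}_n(L)\longrightarrow\bigoplus_{n\in\mathbb Z}\mathrm H^{n,n}_{\mathrm{MW}}(L,\mathbb Z).$$
*These maps come from an isomorphism $\mathbf K^{\mathrm{MW}}_*\to\bigoplus_n\mathbf H^{n,n}_{\mathrm{MW}}$ of Nisnevich sheaves of graded rings.*

The proof in [BCDFØ] has three stages.

1. The map $\Phi_L$ is constructed from the cancellation theorem and explicit computations with it. The Steinberg relation is imported from motivic homotopy theory ([HK01], corrected in [Dru18] and [Hoy]).
2. Weight one is treated by hand, using canonical orientations of field extensions.
3. The map $\Phi$ is shown to commute with transfers. This takes a projection formula, passage to maximal prime-to-$p$ extensions, and separate arguments for separable and inseparable extensions.

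Compatibility with transfers is also the central step for ordinary motivic cohomology [NS89], [Tot92], [MVW06, Lecture 5] and for framed correspondences [Nes18], [DKy18]. Ormsby [Orm26] recently gave another treatment of the framed case in weight zero. One can also approach Theorem A through Morel's computation of the zeroth stable stem, by the deeper results of [AN19] or [BCDFØ, Ch. 7].

We replace all three stages by Proposition 2.1. It says that a zero-cycle on a punctured line can be moved into the punctures, and that a map to a torus is then replaced by its leading terms there. For the map $(t,1-t)$, one leading term is $1$ at each puncture, which gives the Steinberg relation. For a map given by polynomials of degree $<d$, all punctures have degree $<d$, which gives surjectivity by induction.

Sections 1–3 compute the groups of a field, using only the formal properties of Chow-Witt groups. Section 4 treats sheaves and products and, like the original proof, uses the strict homotopy invariance theorem. Section 5 deduces the cancellation theorem of [BCDFØ, Ch. 4].

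**Theorem B.** *The functor $-\otimes\widetilde{\mathbb Z}(1)$ on $\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}(k,\mathbb Z)$ is fully faithful.*

Several ingredients are borrowed.

- The left inverse $\theta$ is that of [BCDFØ, Ch. 5], after [MVW06].
- Lemma 1.2 is the usual homotopy between monic polynomials (compare [SV96], [Nes18]).
- The induction on degrees is in the manner of Bass and Tate [BT73].
- The surface in Lemma 2.3 is a deformation to the normal cone. Proposition 2.1 is thus a cycle-level form of homotopy purity [MV99], and is related to the reciprocity laws of [KY13].
- The argument of Section 5 is Voevodsky's [Voe10] (see also [DK20], [BE19, §4]). The gain there is that Theorem A supplies the required homotopy.

What appears to be new is the direct proof of Proposition 2.1 and its two uses in Section 3.

### Conventions

The characteristic of $k$ plays no role before Section 4. A *field* is a finitely generated extension of $k$. Schemes are separated and essentially smooth over $k$, and presheaves are extended to them by continuity. As $k$ is perfect, this includes all regular schemes $X$ of finite type over a field $L$, smooth over $L$ or not. We put $\omega_{X/L}=\omega_{X/k}\otimes\omega_{L/k}^\vee$.

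We write $\langle a\rangle=1+\eta[a]$, $\langle\!\langle a\rangle\!\rangle=\eta[a]$, $\epsilon=-\langle-1\rangle$ and $h=1+\langle-1\rangle$. By [Mor12, §3.1], the ring $\mathrm K_0^{\mathrm{MW}}(L)=\mathrm{GW}(L)$ is additively generated by the $\langle a\rangle$, and
$$[ab]=[a]+\langle a\rangle[b],\qquad [a^2]=h[a],\qquad [a][b]=\epsilon[b][a],\qquad \langle a\rangle+\langle-a\rangle=h.$$

## 1. Recollections on MW-correspondences

### 1.1. Motivic cohomology

We use the standard formalism of the groups $\mathrm H^p_T(X,\mathbf K_q^{\mathrm{MW}}(\mathcal L))$, where $\mathcal L$ is a graded line bundle ([Mor12, Ch. 5], [Fas20], [Fel20]). For $p=q$ they are the Chow-Witt groups $\widetilde{\mathrm{CH}}{}^p_T(X,\mathcal L)$. They are computed by the Rost-Schmid complex, are homotopy invariant, and have products and pull-backs. They have push-forwards along morphisms that are finite on the support. These satisfy the projection formula, and base change in Tor-independent squares.

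A nonzero function $f$ on an integral scheme $X$ has a class $\partial[f]\in\widetilde{\mathrm{CH}}{}^1_{\{f=0\}}(X)$, the boundary of $[f]$. It is compatible with pull-back.

The group $\widetilde{\mathrm{Cor}}(X,Y)$ is the union of the groups $\widetilde{\mathrm{CH}}{}^{\dim Y}_T(X\times Y,\omega_Y)$ for $T$ finite over $X$. Components of $T$ that dominate no component of $X$ have too large a codimension to contribute. We write $[X,Y]$ for the quotient by $\mathbb A^1$-homotopy.

Let $e:\mathbb G_m\to\mathbb G_m$ be the constant map $1$, and let $G$ be the summand of $\mathbb G_m$ cut out by $\mathrm{id}-e$. Thus $G=\widetilde{\mathbb Z}(1)[1]$ as a motive. Write $G^r$ for its tensor powers and $G^r_L=\operatorname{Spec}L\otimes G^r$. By definition,
$$\mathrm H^{n,n}_{\mathrm{MW}}(L,\mathbb Z)=[G^r_L,G^{n+r}],\qquad r=\max(0,-n),$$
and $\mathbf H^{n,n}_{\mathrm{MW}}$ is the sheaf associated with $X\mapsto[X\otimes G^r,G^{n+r}]$. The product is recalled in Section 4.

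### 1.2. Zero-cycles

For $X$ regular, connected and of finite type over $L$, put
$$Z(X)=\bigoplus_{x\in X\text{ closed}}\mathrm{GW}\big(L(x),\omega_{L(x)/L}\big).$$
A *homotopy* is a class in $\widetilde{\mathrm{CH}}{}^{\dim X}_T(\mathbb A^1\times X,\omega_{X/L})$ with $T$ finite over $\mathbb A^1_L$. We write $\zeta\sim\zeta'$ if $\zeta-\zeta'$ is the difference of the restrictions of a homotopy to $0$ and $1$. For $Y$ smooth over $k$, the quotient $Z(Y_L)/{\sim}$ is $[\operatorname{Spec}L,Y]$.

Push-forward along an $L$-morphism preserves $\sim$. So does multiplication by $\langle w\rangle$ for $w\in\mathcal O(X)^\times$. If $X$ is a scheme over a finite extension $E/L$, a basis of the line $\omega_{E/L}$ identifies cycles and homotopies over $E$ with those over $L$. The choice of basis will never matter.

A rational point $a$ with coefficient $1$ is denoted by $(a)$. For a nonzero $f\in L[t]$, put
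$$\operatorname{div}f=\partial[f]\otimes dt\in Z(\mathbb A^1_L),$$
so that $\operatorname{div}(t-a)=(a)$. If $f$ and $F$ are coprime, the formula for $[fF]$ gives
$$\operatorname{div}(fF)=\langle F\rangle\operatorname{div}f+\langle f\rangle\operatorname{div}F.\tag{1}$$

**Lemma 1.1.** *Let $C$ be a smooth surface over $L$ and let $q:C\to\mathbb A^1_L$ be flat, with regular fibres $C_0$ and $C_1$. Let $\gamma\in\widetilde{\mathrm{CH}}{}^1_T(C,\omega_q)$, with $T$ finite over $\mathbb A^1_L$. Then $g_*(\gamma|_{C_0})\sim g_*(\gamma|_{C_1})$ for every $L$-morphism $g:C\to X$.*

*Proof.* Here $\omega_q=\omega_{C/L}\otimes q^*\omega_{\mathbb A^1_L/L}^\vee$, which restricts to $\omega_{C_i/L}$ by adjunction. The homotopy is $(q,g)_*\gamma$. Base change computes its two ends, because $q$ is flat. ∎

**Lemma 1.2.** *Let $S\subset\mathbb A^1_L$ be a finite set of closed points. Let $f,f'$ be monic polynomials of the same degree with $f(y)=f'(y)\neq0$ for all $y\in S$. Then $\operatorname{div}f\sim\operatorname{div}f'$ in $\mathbb A^1_L\setminus S$.*

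*Proof.* The polynomial $(1-s)f+sf'$ is monic in $t$ and has no zero on $\mathbb A^1\times S$. Hence $\partial[(1-s)f+sf']\otimes dt$ is a homotopy. ∎

## 2. Degeneration to the punctures

Let $S\subset\mathbb A^1_L$ be a finite set of closed points containing $0$, and let $U=\mathbb A^1_L\setminus S$. Let $\pi_y$ be the monic irreducible polynomial of $y\in S$.

A nonzero rational function can be written $u=\pi_y^m u_0$, with $u_0$ invertible at $y$. Its *leading term* at $y$ is the unit $u_0(y)z^m$ on $\mathbb G_{m,L(y)}=\operatorname{Spec}L(y)[z^{\pm1}]$. Given an $L$-morphism $g:U\to\mathbb G_{m,L}^n$, the leading terms of its coordinates define
$$g_y:\mathbb G_{m,L(y)}\to\mathbb G_{m,L}^n.$$

**Proposition 2.1.** *Let $w\in\mathcal O(U)^\times$ and let $f$ be a monic polynomial with no zero in $S$. There are cycles $\zeta_y\in Z(\mathbb G_{m,L(y)})$, supported at $L(y)$-rational points, such that*
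$$g_*\big(\langle w\rangle\operatorname{div}f\big)\sim\sum_{y\in S}(g_y)_*\zeta_y$$
*for every $g:U\to\mathbb G^n_{m,L}$.*

The model is the fact that the first homology of a punctured plane is generated by small circles around the punctures. Call a *loop around $y$* any cycle on $U$ of the form
$$\langle w\rangle\operatorname{div}(\pi_y^N-v),$$
where

- $v\in L[t]$ vanishes on $S\setminus\{y\}$ but not at $y$,
- $\deg v<N\deg\pi_y$, and
- $w$ is a unit of $L[t,1/(\pi_yv)]$.

The subgroup $\Lambda\subset Z(U)/{\sim}$ generated by the loops is stable under $\langle u\rangle$ for all $u\in\mathcal O(U)^\times$. The proposition therefore follows from the next two lemmas.

**Lemma 2.2.** *If $f$ is monic with no zero in $S$, then $\operatorname{div}f\in\Lambda$.*

*Proof.* Call such an $f$ *good* if $\operatorname{div}f\in\Lambda$. Given $y\in S$ and $c\in L(y)^\times$, choose a multiple $v$ of $f$ which vanishes on $S\setminus\{y\}$ and has $v(y)=-c$. For every large $N$, the polynomial $F=\pi_y^N-v$ is monic and prime to $f$. It has the value $c$ at $y$ and agrees with $\pi_y^N$ on $S\setminus\{y\}$. By (1),
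$$\operatorname{div}(fF)=\langle\pi_y^N\rangle\operatorname{div}f+\langle f\rangle\operatorname{div}F.$$
The last term is a loop. So $f$ is good if and only if $fF$ is good.

We apply this operation to the two polynomials $f$ and $1$. First take $y=0$, with two exponents $N$ chosen to make the degrees equal. Then run through the points $y\in S$. At each of them use one common exponent $N$, and choose the two constants $c$ so that the values at $y$ become equal. The degrees stay equal, and the ratio of the values at the other points of $S$ does not change.

The two resulting polynomials satisfy the hypotheses of Lemma 1.2. Since $1$ is good, so is $f$. ∎

**Lemma 2.3.** *Let $\lambda$ be a loop around $y$. There is a cycle $\zeta\in Z(\mathbb G_{m,L(y)})$, supported at $L(y)$-rational points, such that $g_*\lambda\sim(g_y)_*\zeta$ for every $g$.*

*Proof.* Write $\pi=\pi_y$ and $\lambda=\langle w\rangle\operatorname{div}(\pi^N-v)$. Let $V=\operatorname{Spec}L[t,1/v]$, so that $V\setminus\{y\}\subset U$. Consider the flat morphism
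$$q:C=V\times\mathbb G_m\longrightarrow\mathbb A^1_L,\qquad (t,z)\longmapsto s=\pi(t)/z.$$
Its fibres over $1$ and $0$ are
$$C_1=\{z=\pi(t)\}=V\setminus\{y\},\qquad C_0=\mathbb G_{m,L(y)}.$$
A unit $u=\pi^mu_0$ on $C_1$ extends to the unit $\tilde u=z^mu_0(t)$ on $C$, and the restriction of $\tilde u$ to $C_0$ is the leading term of $u$. In particular $g|_{C_1}$ extends to a map $\tilde g:C\to\mathbb G^n_{m,L}$ with $\tilde g|_{C_0}=g_y$.

The curve $T=\{z^N=v(t)\}\subset C$ is finite over $\mathbb A^1_L$. Indeed, $\pi^N-s^Nv=0$ on $T$, and this is a monic equation for $t$ over $L[s]$. A Bézout identity $a\pi^N+bv=1$ gives $v^{-1}=as^N+b$ on $T$. Finally $z^{\pm N}=v^{\pm1}$.

The line bundle $\omega_q$ is trivial. Since units extend from $C_1$ to $C$, it has a generator $\nu$ which restricts to $dt$ on $C_1$. Apply Lemma 1.1 to $\tilde g$ and
$$\gamma=\langle\tilde w\rangle\,\partial[z^N-v(t)]\otimes\nu.$$
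The restriction of $\gamma$ to $C_1$ is $\lambda$. Its restriction to $C_0$, viewed over $L(y)$, is $\langle w'\rangle\operatorname{div}(z^N-v(y))$ for some unit $w'$ on $C_0$. By Lemma 1.2 over $L(y)$, the latter is homotopic in $C_0$ to
$$\zeta=\langle w'\rangle\operatorname{div}\big((z+1)^{N-1}(z-v(y))\big).\qquad∎$$

## 3. The main theorem for fields

### 3.1. A left inverse

A correspondence $\alpha:X\to Y$ acts on sections of $\mathbf K^{\mathrm{MW}}_m$ by $\alpha^*\xi=p_{X*}(p_Y^*\xi\cdot\alpha)$. By base change and the projection formula, this makes $\mathbf K_m^{\mathrm{MW}}$ a homotopy invariant presheaf on $\widetilde{\mathrm{Cor}}$.

Put $\tau_r=[t_1]\cdots[t_r]\in\mathbf K_r^{\mathrm{MW}}(G^r)$. Right multiplication by $\tau_r$ is an isomorphism
$$\mathbf K^{\mathrm{MW}}_n(X)\xrightarrow{\ \sim\ }\mathbf K^{\mathrm{MW}}_{n+r}(X\otimes G^r).\tag{2}$$
For $r=1$ this is the localization sequence of $X\times0\subset X\times\mathbb A^1$, and the general case follows by iteration. For $r\ge0$ and $n+r\geq0$, we can therefore define
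$$\theta:[X\otimes G^r,G^{n+r}]\to\mathbf K_n^{\mathrm{MW}}(X)\qquad\text{by}\qquad\alpha^*\tau_{n+r}=\theta(\alpha)\,\tau_r.$$
We have $\theta(s(a))=[a]$ and $\theta(s(\eta))=\eta$.

For $n\geq1$, abbreviate $\mathrm H^{n,n}_{\mathrm{MW}}(L,\mathbb Z)$ to $H_n$. It is the quotient of $Z(\mathbb G^n_{m,L})/{\sim}$ by the cycles supported at points with some coordinate equal to $1$. Let $\{a_1,\dots,a_n\}\in H_n$ be the class of a rational point. The map $\theta:H_n\to\mathrm K_n^{\mathrm{MW}}(L)$ is $\mathrm{GW}(L)$-linear and sends this class to $[a_1]\cdots[a_n]$.

### 3.2. The relations

**Lemma 3.1.** *Let $a,b,c\in L^\times$ with $c\ne1$.*

1. *We have $\{c,1-c\}=0$ in $H_2$ and $\langle\!\langle1-c\rangle\!\rangle\{c\}=0$ in $H_1$.*
2. *In $H_1$ we have $\{ab\}=\{a\}+\{b\}+\langle\!\langle a\rangle\!\rangle\{b\}$ and $\langle\!\langle a\rangle\!\rangle\{b\}=\langle\!\langle b\rangle\!\rangle\{a\}$.*

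*Proof.* Apply Proposition 2.1 with $S=\{0,1\}$, $f=t-c$, $w=1$ and $g=(t,1-t)$. The leading terms are $g_0=(z,1)$ and $g_1=(1,-z)$. Hence the point $(c,1-c)$ is homotopic in $\mathbb G_{m,L}^2$ to a cycle supported on $\{t_2=1\}\cup\{t_1=1\}$. Thus $\{c,1-c\}=0$.

Multiply this relation by $\langle\!\langle t_2\rangle\!\rangle$, which kills the part supported on $\{t_2=1\}$. Then take the difference of its push-forwards to $\mathbb G_{m,L}$ along $bt_1$ and along the constant map $b$. This kills the part supported on $\{t_1=1\}$, and leaves
$$\langle\!\langle1-c\rangle\!\rangle\big((bc)-(b)\big)\sim0.\tag{3}$$
Taking $b=1$ completes the proof of the first assertion.

Suppose $a\neq b$. By (1), and by (3) with $c=a/b$, we have in $\mathbb G_{m,L}$
$$\begin{aligned}\operatorname{div}\big((t-a)(t-b)\big)&=h\cdot(b)+\langle a-b\rangle\big((a)-(b)\big)\\&\sim h\cdot(b)+\langle-b\rangle\big((a)-(b)\big)=\langle-b\rangle(a)+\langle b\rangle(b).\end{aligned}$$
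The two outer terms also agree when $a=b$, both being $h\cdot(b)$. By Lemma 1.2, the class of the left side depends only on $ab$. Comparing the pairs $(a,b)$ and $(ab,1)$ gives
$$\langle-b\rangle\{a\}+\langle b\rangle\{b\}=\langle-1\rangle\{ab\}.$$
For $a=1$ this says that $\langle b\rangle\{b\}=\langle-1\rangle\{b\}$. Substituting back, we get $\{ab\}=\langle b\rangle\{a\}+\{b\}$. The second assertion follows, since $\{ab\}$ is symmetric in $a$ and $b$. ∎

**Proposition 3.2.** *For $n\geq1$ there is a homomorphism $\Phi_n:\mathrm K_n^{\mathrm{MW}}(L)\to H_n$ with $\theta\Phi_n=\mathrm{id}$. Its image is the $\mathrm{GW}(L)$-span of the rational points.*

*Proof.* The group $\mathrm K_n^{\mathrm{MW}}(L)$ is generated by the symbols $\eta^m[u_1,\dots,u_{n+m}]$, subject to the following relations in any position [Mor12, Lemma 3.4]:

- (a) $\eta^m[\dots,c,1-c,\dots]=0$;
- (b) $\eta^m[\dots,ab,\dots]=\eta^m[\dots,a,\dots]+\eta^m[\dots,b,\dots]+\eta^{m+1}[\dots,a,b,\dots]$;
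- (c) $\eta^{m+2}[\dots,-1,\dots]+2\eta^{m+1}[\dots,\dots]=0$.

Given a symbol, choose a set $I=\{i_1<\dots<i_n\}$ of positions to *keep*, and send the symbol to
$$\prod_{j\notin I}\langle\!\langle u_j\rangle\!\rangle\cdot\{u_{i_1},\dots,u_{i_n}\}.$$
The identities of Lemma 3.1 hold in any slots of $H_n$. To see this, push them forward along the embeddings into $\mathbb G_{m,L}^n$ whose other coordinates are constant. The identity $\langle\!\langle a\rangle\!\rangle\{b\}=\langle\!\langle b\rangle\!\rangle\{a\}$ lets us move an element of $I$ to an adjacent position outside $I$. So the expression does not depend on $I$.

For (a), keep both $c$ and $1-c$ if $n\ge2$, and keep $c$ if $n=1$. For (b), keep $ab$. For (c), do not keep the displayed $-1$. Some other entry $u$ is then not kept either, and $\langle\!\langle u\rangle\!\rangle(\langle\!\langle-1\rangle\!\rangle+2)=0$ in $\mathrm{GW}(L)$.

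Thus $\Phi_n$ is well defined. Its two properties are clear from the formula. ∎

### 3.3. Rational points

**Proposition 3.3.** *Every cycle on $\mathbb G^n_{m,L}$ is homotopic to a cycle supported at rational points.*

*Proof.* It suffices to treat cycles $x_*\phi$, where $E/L$ has finite degree $d$, $x:\operatorname{Spec}E\to\mathbb G^n_{m,L}$ is an $L$-morphism and $\phi\in Z(\operatorname{Spec}E)$. We use induction on $d$, for all fields $L$ at once. The case $d=1$ is trivial.

Suppose there is an intermediate field $L\subsetneq E'\subsetneq E$. Apply the induction hypothesis to $E/E'$, push forward along $\mathbb G^n_{m,E'}\to\mathbb G^n_{m,L}$, and apply it to $E'/L$.

Otherwise $E=L[t]/(f)$, with $f$ monic irreducible of degree $d\geq2$. The cycle $\operatorname{div}f$ generates $Z(\operatorname{Spec}E)$ over $\mathrm{GW}(E)$. We may therefore assume that $\phi=\langle w\rangle\operatorname{div}f$ and that $x$ is given by $g=(g_1,\dots,g_n)$, where $w$ and the $g_i$ are nonzero polynomials of degree $<d$.

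Let $S$ be the set of zeros of $t\,w\,g_1\cdots g_n$. Each $y\in S$ has degree $<d$, so $f$ has no zero in $S$. By Proposition 2.1, $x_*\phi$ is homotopic to a sum of cycles pushed forward from the schemes $\operatorname{Spec}L(y)$ with $y\in S$. The induction hypothesis applies to these. ∎

**Theorem 3.4.** *The map $\theta:\mathrm H^{n,n}_{\mathrm{MW}}(L,\mathbb Z)\to\mathrm K^{\mathrm{MW}}_n(L)$ is bijective for all $n\in\mathbb Z$.*

*Proof.* For $n\leq0$ this is (2), because $\widetilde{\mathrm{Cor}}(-,\operatorname{Spec}k)=\mathbf K_0^{\mathrm{MW}}$. For $n\geq1$, the map $\Phi_n$ is surjective by Proposition 3.3, and $\theta\Phi_n=\mathrm{id}$. ∎

## 4. Sheaves and products

An *MW-presheaf* is an additive presheaf on $\widetilde{\mathrm{Cor}}$. For such a presheaf $P$, write $C_*P$ for its Suslin complex and $P_{-1}=P(-\otimes G)$. We use three foundational facts.

**(F1)** If $F$ is a homotopy invariant MW-presheaf, then $F_{\mathrm{Nis}}$ is an MW-sheaf and all its Nisnevich cohomology presheaves are homotopy invariant. See [GP20] and [DK20], and also [DKy18] or [EHKSY21, Appendix B] for finite $k$. Consequently $(C_*P)_{\mathrm{Nis}}$ is the $\mathbb A^1$-localization of $P$, and
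$$\mathrm{Hom}_{\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}}(X,P[i])=\mathbb H^i_{\mathrm{Nis}}\big(X,(C_*P)_{\mathrm{Nis}}\big).$$
The smooth schemes $X$ are compact generators of $\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}$.

**(F2)** The sections of a strictly $\mathbb A^1$-invariant sheaf on a connected smooth scheme inject into the generic stalk [Mor05, Lemma 6.4.4]. So a morphism of homotopy invariant MW-presheaves which is bijective on fields induces an isomorphism of sheaves: apply (F1) to its kernel and cokernel.

**(F3)** If the cyclic permutation of $G^3$ is the identity in $\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}$, then morphisms in the stable category are given by
$$\mathrm{Hom}_{\widetilde{\mathrm{DM}}}(X,G^n)=\operatorname{colim}_r\mathrm{Hom}_{\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}}(X\otimes G^r,G^{n+r}).$$
This is a general property of spectra [Ayo07, 4.3.61 and 4.3.79].

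The product in Theorem A is that of the stable category. One tensors representatives on the right with $\mathrm{id}_G$ until they are composable, and composes them over $X$.

The next lemma is standard (compare [GP20], [Kol19]). We include a proof.

**Lemma 4.1.**

1. *If $F$ is a homotopy invariant MW-presheaf, then $F(G^r_L)=F_{\mathrm{Nis}}(G^r_L)$ for all $r\geq 0$ and all fields $L$.*
2. *For any MW-presheaf $P$, the map $P_{-1}\to\mathbf R\underline{\mathrm{Hom}}(G,P)$ is an isomorphism in $\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}$.*

*Proof.* Let $K$ be the kernel or the cokernel of $F\to F_{\mathrm{Nis}}$. It is a homotopy invariant MW-presheaf which vanishes on fields. Let $\xi\in K(\mathbb G_{m,L})$ satisfy $e^*\xi=0$. Then $\xi$ vanishes on some open set $U=\{tv\neq0\}$, with $v\in L[t]$ and $v(0)=1$.

Let $a$ be the coordinate on another copy of $\mathbb G_{m,L}$, and take $2j\ge\deg v$. Then $\partial[t^{2j+1}-av(t)]\otimes dt$ is a correspondence $\mathbb G_{m,L}\to U$. As a correspondence to $\mathbb G_{m,L}$, it is joined by the linear homotopy of Lemma 1.2 to
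$$\partial\big[(t-a)(t-1)^{2j}\big]\otimes dt=\mathrm{id}+jh\cdot e.$$
Hence $\xi=0$. This proves the first assertion for $r=1$. By (F2) we get $(F_{-1})_{\mathrm{Nis}}=(F_{\mathrm{Nis}})_{-1}$, and the case of general $r$ follows by iteration.

Next, $\mathrm H^i(\mathbb G_{m,L},F_{\mathrm{Nis}})=0$ for $i>0$. For $i>1$ this holds for dimension reasons. For $i=1$ the group injects into $\mathrm H^2_{\{0\}}(\mathbb A^1_L,F_{\mathrm{Nis}})$, by (F1). By excision, this last group is the first Nisnevich cohomology of the fraction field of the henselization at $0$, so it vanishes.

Apply these facts to $F=H_iC_*P$. The hypercohomology spectral sequence gives
$$\mathbb H^{-i}\big(G_L,(C_*P)_{\mathrm{Nis}}\big)=H_iC_*(P_{-1})(L).$$
The second assertion now follows from (F2). ∎

*Proof of Theorem A.* By Theorem 3.4 and (F2), $\theta:\mathbf H^{n,n}_{\mathrm{MW}}\to\mathbf K_n^{\mathrm{MW}}$ is an isomorphism of sheaves for every $n$. It remains to show that $\theta$ is multiplicative, and by (F2) this can be checked on fields.

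Apply Lemma 4.1 to $F=[-,G^{n+r}]$, whose associated sheaf is $\mathbf K^{\mathrm{MW}}_{n+r}$, and to $P=\widetilde{\mathrm{Cor}}(-,G^{n+r})$ and its contractions. Together with (2), this gives bijections
$$\mathrm{Hom}_{\widetilde{\mathrm{DM}}{}^{\mathrm{eff}}}(G^r_L,G^{n+r})=[G^r_L,G^{n+r}]\xrightarrow{\ \theta\ }\mathrm K^{\mathrm{MW}}_n(L)\tag{4}$$
for all $r\geq\max(0,-n)$.

The switch $\sigma$ of $G^2$ satisfies $\sigma^*\tau_2=[t_2][t_1]=\epsilon\tau_2$. Taking $L=k$, $r=2$ and $n=0$ in (4), we obtain
$$\sigma=\epsilon\cdot\mathrm{id}\quad\text{in }[G^2,G^2].\tag{5}$$
Since $\epsilon^2=1$, (F3) applies. We have $\theta(\alpha\otimes\mathrm{id}_G)=\theta(\alpha)$, so by (4) all transition maps in (F3) are bijective over $L$. The groups of §1.1 are therefore the stable groups.

For composable representatives $\beta:G^r_L\to G^{m+r}_L$ and $\alpha:G^{m+r}_L\to G^{n+m+r}_L$ over $L$, the projection formula gives
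$$(\alpha\beta)^*\tau_{n+m+r}=\beta^*\big(\theta(\alpha)\,\tau_{m+r}\big)=\theta(\alpha)\,\theta(\beta)\,\tau_r.$$
Thus $\theta$ is an isomorphism of graded rings. Its inverse sends $[a]$ to $s(a)$ and $\eta$ to $s(\eta)$. ∎

## 5. Application to cancellation

Let $\alpha\in\widetilde{\mathrm{Cor}}(X\times\mathbb G_m,Y\times\mathbb G_m)$ have support $T$. Let $t$ and $u$ be the coordinates on the source and target copies of $\mathbb G_m$.

For all large $N$, the set $T\cap\{u=t^N\}$ is finite over $X$. Indeed, locally on $X$, the functions $u$ and $u^{-1}$ on $T$ satisfy monic equations over $\mathcal O(X)[t^{\pm1}]$. For large $N$, substituting $u=t^N$ and clearing denominators gives monic equations over $\mathcal O(X)$ for $t$ and $t^{-1}$ respectively.

For such $N$, push forward along the projection $p$ to $X\times Y$ and put
$$\rho_N(\alpha)=p_*\big((\partial[t^N-u]\otimes dt)\cdot\alpha\big)\in\widetilde{\mathrm{Cor}}(X,Y).$$
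Where defined, $\rho_N$ is additive. By base change and the projection formula, it commutes with pull-back in $X$ and satisfies
$$\rho_N(\beta\otimes\alpha)=\beta\otimes\rho_N(\alpha).\tag{6}$$

For $N\geq2$, the element $\rho_N(\mathrm{id}-e)\in\mathrm{GW}(k)$ is the push-forward to $\operatorname{Spec}k$ of
$$\operatorname{div}(t^N-t)|_{\mathbb G_m}-\operatorname{div}(t^N-1).$$
On $\mathbb A^1$ these two divisors are homotopic by Lemma 1.2, and the origin contributes $\langle-1\rangle$ to the first. Hence $\rho_N(\mathrm{id}_G)=\epsilon$, and
$$\rho_N(\beta\otimes\mathrm{id}_G)=\epsilon\beta.\tag{7}$$

*Proof of Theorem B.* We must show that $D\to\mathbf R\underline{\mathrm{Hom}}(G,D\otimes G)$ is an isomorphism for every $D$. Both sides are exact in $D$ and commute with sums, by compactness. We may therefore take $D$ to be a smooth scheme $Y$. By Lemma 4.1, it is enough to show that
$$-\otimes\mathrm{id}_G:\ \widetilde{\mathrm{Cor}}(\Delta^\bullet\times X,\,Y)\longrightarrow\widetilde{\mathrm{Cor}}\big((\Delta^\bullet\times X)\otimes G,\,Y\otimes G\big)$$
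is a quasi-isomorphism for every smooth $X$. Below, $N$ is chosen large enough for the finitely many correspondences that occur.

If $\beta\otimes\mathrm{id}_G=d\gamma$, then $\epsilon\beta=d\rho_N(\gamma)$ by (7). This proves injectivity on homology.

Let $\alpha$ be a cycle of the target complex. Homotopic correspondences induce chain homotopic maps of Suslin complexes [MVW06, Lemma 2.18]. So by (5) there is a chain $\gamma$ with
$$\alpha\otimes\mathrm{id}_G-\sigma(\alpha\otimes\mathrm{id}_G)\sigma=d\gamma.$$
In the second term, $\alpha$ acts on the last copy of $G$ and the identity acts on the other copy. Apply $\rho_N$ with respect to the last copy. By (7) and (6),
$$\epsilon\alpha-\rho_N(\alpha)\otimes\mathrm{id}_G=d\rho_N(\gamma).$$
Project this equality to the summand cut out by $\mathrm{id}-e$ on source and target. It shows that $\alpha$ is homologous to the image of the cycle $\epsilon\rho_N(\alpha)$. This proves surjectivity. ∎
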